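\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\Th}{\mathbf\Theta}
\newcommand{\La}{\mathbf\Lambda}
\newcommand{\Fp}{\mathbb F_p}
\newcommand{\Risk}{\mathcal R}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\begin{document}
\title[A Computational Barrier in Matrix and Time Series Completion]{A Computational Barrier to the Optimal Rate in Matrix and Time Series Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A $d\times T$ matrix of rank $k$ can be estimated from $n$ noisy entries at the rate $k(d+T)/n$, up to a logarithm, whatever the sampling distribution. No efficient estimator is known to do so. We prove that none exists, under the standard conjecture that random sparse linear equations with noise are hard to recognize (sparse LPN over prime fields). For ordinary matrix completion, every polynomial-time estimator has a worst-case risk at least $k^{3/2-o(1)}(d+T)/n$. For time series observed through temporal aggregates, the optimal factor $k$ becomes $k^2$, and the loss is a power of $n$ even though the sampling probabilities are at most twice the uniform one. The estimator may know the sampling distribution and may return a matrix of any rank.
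\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

The theory of low-rank matrix completion was first built for uniformly sampled entries \cite{CR09}. In that case, nuclear norm penalization recovers a bounded $d\times T$ matrix of rank $k$ from $n$ noisy entries with a mean squared error of order $k(d+T)/n$, up to a logarithm, and this rate is minimax \cite{KLT11}. The result extends to product sampling distributions \cite{NW12}, and to distributions that give every entry a probability comparable to the uniform one \cite{K14}. The logarithm can then be removed \cite{LW24}.

In panels of time series, many entries have no chance of being observed. The natural loss is then the squared error weighted by the sampling distribution. For this loss the rate does not deteriorate. Mai and Alquier \cite{MA15} obtained it, up to a logarithm, for any sampling distribution with a Bayesian estimator. Alquier, Marie and Rosier \cite{AMR22} obtained the rate $k(d+\tau)\log(n)/n$ for dependent time series whose trend has $\tau$ known temporal components. They use rank-constrained least squares and need only an upper bound on the sampling probabilities. However, neither estimator is known to be computable in polynomial time, and the experiments of \cite{AMR22} rely on alternating least squares. For arbitrary sampling, the available efficient method is max-norm regularization, whose guarantee decreases only as $n^{-1/2}$ \cite{FS11,CZ16}. This leaves a basic question: can an efficient estimator reach the optimal rate under general sampling?

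Known hardness results do not answer it. Peeters \cite{P96}, Hardt, Meka, Raghavendra and Weitz \cite{HMRW14} and Chawin and Haviv \cite{CH25} show that it is hard to find a completion \emph{of small rank}. A statistician is free to return a matrix of any rank, and already knows the observed entries up to noise. The same distinction arises in sparse regression, where a lower bound for sparse estimators \cite{ZWJ14} came ten years before evidence for unrestricted ones \cite{BDT24}. Hardness based on noisy linear equations is known for the completion of tensors of order at least three \cite{BM16,BBTV24}, but these arguments do not apply to matrices.

We answer the question negatively, assuming the sparse LPN conjecture. Theorem~\ref{thm_completion} concerns ordinary matrix completion. It shows that every polynomial-time estimator loses a factor $k^{1/2-o(1)}$ with respect to the minimax risk. In particular, no such estimator has a risk $O((k(d+T)/n)^\gamma)$ with $\gamma>6/7$. Theorem~\ref{thm_aggregates} concerns temporal aggregates, and satisfies all the hypotheses of the risk bound of \cite{AMR22}. There, the loss is of order $k/\log(n)$, with $k$ a power of $n$. To our knowledge, these are the first reductions that separate the statistical and the polynomial-time rates of matrix completion without any restriction on the output.

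The proofs turn an equation $a+a'+z=b$ modulo a prime $p$, with $b=\pm1$, into one observable entry whose value is proportional to $b$. Seen as integers between $0$ and $p-1$, the residues $a$ and $-a'-z$ differ by exactly $b$, unless $a$ is at an end of this range. Each of these two residues is an entry of a low-rank matrix. Thus the right-hand sides, which look like independent signs, are the small difference of two large low-rank matrices. The exceptions are removed by a correction of small rank. The main difficulty, for ordinary completion, is to make every row and every column take part in many more equations than the rank. We extract such an arrangement from a vanishing fraction of a random system with four unknowns per equation. Some of the ingredients are borrowed. The use of a learning algorithm as a test comes from \cite{DLS14}. The passage from residues to integers with a rare error is in the spirit of the share conversion of \cite{BGI16}, and the repair of rare errors by a low-rank term is inspired by \cite{JLS21}. We also use the unique disjointness pattern of communication complexity.

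Section~\ref{sec_setting} describes the model and the hardness assumptions. Section~\ref{sec_bounds} compares the statistical and the polynomial-time risks of matrix completion, and Section~\ref{sec_aggregates} deals with temporal aggregates. The proofs are postponed to Section~\ref{sec_proofs}.

\medskip\noindent
\textbf{Notations and basic definitions.} We write $[a]=\{1,\dots,a\}$. For $x\in\Fp$, $\overline x$ is its representative in $\{0,\dots,p-1\}$. A matrix is \emph{$(r,R)$-factorable} if it is a sum of at most $r$ rank-one matrices whose entries are bounded by $R$ in absolute value. The letters $\mathfrak c,\mathfrak C$ denote positive absolute constants that may change from line to line. An event holds \emph{with high probability} (w.h.p.) if its probability tends to $1$ as the size parameter $m$ defined below tends to infinity.

\section{Setting of the problem and notations}\label{sec_setting}

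Let $\La$ be a known $\tau\times T$ matrix whose columns have $\ell^1$-norm at most $1$, and let
\[
\mathcal M_{d,k,\tau}:=\Big\{\mathbf U\mathbf V\ ;\ \mathbf U\in\mathbb R^{d\times k},\ \mathbf V\in\mathbb R^{k\times\tau},\ \max_{j,\ell}|\mathbf U_{j,\ell}|\le k^{-1/2},\ \max_{\ell,t}|\mathbf V_{\ell,t}|\le k^{-1/2}\Big\}.
\]
The unknown matrix is $\Th^0=\mathbf T^0\La$ with $\mathbf T^0\in\mathcal M_{d,k,\tau}$. Its entries lie in $[-1,1]$. We observe positions $\chi_1,\dots,\chi_n$, drawn independently from a distribution $\Pi$ on $[d]\times[T]$, and the values
\begin{equation}\label{model}
Y_i=\Th^0_{\chi_i}+\xi_i,\qquad i\in[n],
\end{equation}
where the $\xi_i$'s are independent $\mathcal N(0,1)$ variables, independent of the positions. Ordinary matrix completion is the case $\La=\mathbf I_T$, and a $\tau$-periodic trend is the case $\La=(\mathbf I_\tau|\cdots|\mathbf I_\tau)$. This is the model of \cite{AMR22} with a zero temporal noise. Our lower bounds therefore also hold in their larger model. The loss and the risk of an estimator $\widehat\Th$ are given by
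\[
\|\mathbf A\|_{\mathcal F,\Pi}^2:=\sum_{j,t}\Pi(j,t)\mathbf A_{j,t}^2,
\qquad
\Risk(\widehat\Th,\Pi):=\sup_{\mathbf T^0\in\mathcal M_{d,k,\tau}}\mathbb E\|\widehat\Th-\mathbf T^0\La\|_{\mathcal F,\Pi}^2 .
\]
A \emph{polynomial-time estimator} is a randomized algorithm that receives $k$, $\La$, $\Pi$ and the observations, and returns an arbitrary $d\times T$ matrix in time polynomial in the size of its input. As usual, the $Y_i$'s are read with polynomially many bits. All the random variables that we simulate can then be generated with a total variation error $o(1)$, which we ignore.

Let us now describe the source of hardness. An instance of $\mathrm{LIN}(K,p,N,\eta)$ consists of $N$ linear equations in $Km$ unknowns over $\Fp$. Each equation is a pair $(v,y)$, and the $v$'s are independent and uniform among the vectors with exactly $K$ nonzero coordinates. There are two cases.
\begin{itemize}
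\item In the \emph{null} case, the $y$'s are independent uniform elements of $\Fp$.
\item In the \emph{planted} case, a secret $x$ is drawn uniformly in $\Fp^{Km}$. Each equation is independently \emph{corrupted} with probability $\eta$. Then $y$ is uniform if the equation is corrupted, and $y=\langle v,x\rangle$ otherwise.
\end{itemize}
The problem is \emph{hard} if, for every randomized polynomial-time test, the difference between the acceptance probabilities in the two cases tends to $0$ as $m\to\infty$.

\begin{assumption}\label{ass_four}
For every odd prime $p$ and all rational $\epsilon,\eta\in(0,1)$, the problem $\mathrm{LIN}(4,p,\lceil m^{2-\epsilon}\rceil,\eta)$ is hard.
\end{assumption}

\begin{assumption}\label{ass_three}
There is a rational $\theta\in(0,1/25)$ such that $\mathrm{LIN}(3,p,\lceil m^{5/4}\rceil,p^{-4})$ is hard, where $p$ is the smallest prime larger than $m^\theta$.
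\end{assumption}

Both are instances of the sparse LPN conjecture. It originates in the work of Feige \cite{F02} and Alekhnovich \cite{A03} over $\mathbb F_2$, and it is used over larger fields in cryptography \cite{DIJL23,CHKV24}. The known polynomial-time algorithms need at least about $m^{K/2}$ equations \cite{AOW15,KM25}. Below this threshold, there are sum-of-squares lower bounds for refutation \cite{KMOW17,KM25} and low-degree lower bounds for testing \cite{BBTV24}. Assumption~\ref{ass_four} goes up to the threshold, with a fixed field and a constant noise rate. Assumption~\ref{ass_three} stays far below it, with a growing field and a vanishing noise rate. Only uniformly random left-hand sides are involved, so the easy structured instances of \cite{BLRS26} do not affect these assumptions.

\section{Risk bounds for matrix completion}\label{sec_bounds}

\subsection{Upper bound}
The following benchmark is a standard variant of the bounds in \cite{MA15,AMR22}. We state it because we need a logarithm that depends only on the number of observations per parameter.

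\begin{proposition}\label{prop_upper}
There is an estimator $\widehat\Th$, computed by exhaustive search, such that for every $\La$ and every $\Pi$,
\[
\Risk(\widehat\Th,\Pi)\le\mathfrak C\,\frac{k(d+\tau)}{n}\log\Big(e+\frac{n}{k(d+\tau)}\Big).
\]
\end{proposition}

\subsection{Lower bound}
Our main result shows that this linear dependence on the rank is out of reach of efficient estimators.

\begin{theorem}\label{thm_completion}
There are absolute constants $\mathfrak c,k_0>0$ such that the following holds under Assumption~\ref{ass_four}. Fix integers $k\ge k_0$ and $D\ge k^{9/2}$, and consider $d=T=\tau$, $\La=\mathbf I_d$ and $n=Dd$. For every polynomial-time estimator $\widehat\Th$, there are infinitely many $d$ such that
\[
\sup_\Pi\Risk(\widehat\Th,\Pi)\ge\mathfrak c\,\frac{k^{3/2}}{\log(k)^{9/2}}\cdot\frac{d+T}{n}.
\]
\end{theorem}

For $D=\lceil k^{9/2}\rceil$, the upper bound of Proposition~\ref{prop_upper} is of order $k^{-7/2}\log(k)$, while this lower bound is of order $k^{-3}\log(k)^{-9/2}$. Letting $k$ grow gives the following consequence.

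\begin{corollary}\label{cor_rates}
Let $\La=\mathbf I_T$, $\gamma>6/7$, $\beta<3/2$ and $C>0$. Under Assumption~\ref{ass_four}, no polynomial-time estimator satisfies either of the bounds
\[
\Risk(\widehat\Th,\Pi)\le C\Big(\frac{k(d+T)}{n}\Big)^{\gamma},
\qquad
\Risk(\widehat\Th,\Pi)\le C\,\frac{k^\beta(d+T)}{n}\log\Big(e+\frac{n}{d+T}\Big)^{C}
\]
for all $d,T,k,n$ and $\Pi$.
\end{corollary}

\noindent\textbf{Remarks:}
\begin{enumerate}
\item Since $k$ is fixed in Theorem~\ref{thm_completion}, the exponent of the running time may depend arbitrarily on $k$.
\item The hard distribution $\Pi$ is uniform on a set $E$ of about $k^{3/2}d$ entries, up to logarithms of $k$, and these entries are observed repeatedly. The lower bound is of order $|E|/n$. So, up to a constant, an efficient estimator does no better than treating each entry of $E$ as a free parameter.
\item By Lemma~\ref{lem_copies}, the theorem also holds for periodic trends with $\tau=d$ and any polynomial number of periods, with $d+\tau$ in place of $d+T$.
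\item The loss in Theorem~\ref{thm_completion} is polynomial in $k$ and in $n/(d+T)$, but it does not grow with $d$. For $\La=\mathbf I_T$, we do not exclude an efficient estimator that loses a factor $\log(d)$, and we do not match the max-norm bound. The next section excludes any polylogarithmic loss for another choice of $\La$.
\end{enumerate}

\section{Time series observed through temporal aggregates}\label{sec_aggregates}

An electricity meter does not report an instantaneous consumption, but a total between two dates. The recovery of a low-rank panel from such aggregates was studied in \cite{MDGH17}. Cumulating the series preserves the rank, and an aggregate is a difference of two cumulated values. So, let $\La_m$ be the $2m\times m^2$ matrix with columns
\[
\tfrac12(\mathbf e_{m+q'}-\mathbf e_q),\qquad(q,q')\in[m]^2,
\]
where $(\mathbf e_q)$ is the canonical basis of $\mathbb R^{2m}$. If the rows of $\mathbf T^0$ are cumulated series, then the entries of $\mathbf T^0\La_m$ are the halved totals over the intervals $(q,m+q']$.

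\begin{theorem}\label{thm_aggregates}
There are an absolute constant $\mathfrak c>0$ and an absolute integer $\mathfrak C_0$ such that the following holds under Assumption~\ref{ass_three}. With $p$ as in this assumption, let
\[
k=\mathfrak C_0p,\qquad d=\tau=2m,\qquad\La=(\La_m|\cdots|\La_m)\ \text{ with $k^4$ blocks},\qquad n=dT.
\]
For every polynomial-time estimator $\widehat\Th$ and every large enough $m$, there is a distribution $\Pi$ with $\max_{j,t}\Pi(j,t)\le2/(dT)$ such that
\[
\Risk(\widehat\Th,\Pi)\ge\mathfrak c\,\frac{k^2(d+\tau)}{n}.
\]
\end{theorem}

These instances satisfy all the hypotheses of \cite[Theorem 3.4]{AMR22}, with absolute constants. That theorem, like Proposition~\ref{prop_upper}, gives the rate $k(d+\tau)\log(n)/n$. Here $n=2m^3k^4$, so that $k\ge n^{\theta/4}$ for large $m$. Every efficient estimator thus misses this rate by a power of the sample size.

\section{Proofs}\label{sec_proofs}

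We begin with the test that underlies both lower bounds, and with a lemma on low-rank corrections. The proofs of the three results follow. Two elementary facts are used throughout. First, by rescaling the two factors of each rank-one term,
\begin{equation}\label{scaling}
\mathbf S\text{ is $(k,R)$-factorable and }0\le c\le\frac1{kR}\quad\Longrightarrow\quad c\,\mathbf S\in\mathcal M_{d,k,\tau}.
\end{equation}
Second, for $a,a',z\in\Fp$ and $b\in\{-1,1\}$,
\begin{equation}\label{lift}
a+a'+z=b\ \text{ in }\Fp\ \text{ and }\ a\notin\{0,-1\}\quad\Longrightarrow\quad\overline a-\overline{(-a'-z)}=b\ \text{ in }\mathbb Z.
\end{equation}
Without any hypothesis, the two sides of the last equality differ by at most $p$.

\subsection{From estimation to testing}
Consider a set $E$ of entries, signs $b\in\{-1,1\}^E$, and a distribution $\Pi$ that gives the mass $w/|E|$ to each element of $E$, where $0<w\le1$. Assume that
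\[
\delta:=\Big(\frac{|E|}{8wn}\Big)^{1/2}\le1.
\]
To an estimator $\widehat\Th$ we associate the following test. Draw $n$ positions from $\Pi$. Generate the observations as in \eqref{model}, with the mean $\delta b_e$ at $e\in E$ and the mean $0$ outside $E$. Compute $\widehat\Th$, and accept if $b_e\widehat\Th_e>0$ for at least nine tenths of the entries $e\in E$.

\begin{proposition}\label{prop_test}
\leavevmode
\begin{enumerate}
\item If $b$ is uniform on $\{-1,1\}^E$, the test accepts with probability at most $e^{-|E|/30}$.
\item Assume that, for some $\mathbf T^0\in\mathcal M_{d,k,\tau}$, the matrix $\mathbf T^0\La$ equals $\delta b$ on $E$ and $0$ on the rest of the support of $\Pi$. If $\Risk(\widehat\Th,\Pi)\le|E|/(400n)$, the test accepts with probability at least $4/5$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathbb P_b$ be the law of the observations given $b$, let $\mathbb P_0$ be their law when all the means are $0$, and let $\Omega_b$ be the acceptance event. We have
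\[
\mathbb E_0\Big[\Big(\frac{d\mathbb P_b}{d\mathbb P_0}\Big)^2\Big]=(1-w+we^{\delta^2})^n\le e^{2wn\delta^2}=e^{|E|/4}.
\]
Under $\mathbb P_0$, the estimator is independent of $b$. By Hoeffding's inequality, the average of $\mathbb P_0(\Omega_b)$ over $b$ is at most $e^{-0.32|E|}$. By the Cauchy--Schwarz inequality, the average of $\mathbb P_b(\Omega_b)$ is at most $(e^{0.25|E|}e^{-0.32|E|})^{1/2}\le e^{-|E|/30}$.

(2) The observations follow Model \eqref{model}. Each $e\in E$ with $b_e\widehat\Th_e\le0$ contributes at least $w\delta^2/|E|=1/(8n)$ to the loss. The expected number of such entries is thus at most $|E|/50$, and Markov's inequality concludes.
\end{proof}

\begin{lemma}\label{lem_copies}
Let $\La=(\La'|\cdots|\La')$ have $L$ blocks. Given a distribution $\Pi'$ for the model with $\La'$, let $\Pi$ split the mass of each entry equally between its $L$ copies. Any estimator $\widehat\Th$ for $\La$ gives, with a polynomial overhead, an estimator $\widehat\Th'$ for $\La'$ such that $\Risk(\widehat\Th',\Pi')\le\Risk(\widehat\Th,\Pi)$.
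\end{lemma}

\begin{proof}
Assign each observation to a uniformly chosen block, compute $\widehat\Th$, and average its $L$ blocks. The bound follows from Jensen's inequality.
\end{proof}

\subsection{A low-rank correction lemma}
We identify the entries of a matrix with the edges of a bipartite graph between its rows and its columns.

\begin{lemma}\label{lem_correction}
Let $G$ be a simple bipartite graph between some rows and some columns, with degrees at most $\Delta\ge2$. Let $X$ be a set of vertices and let $F$ be the set of the edges that meet $X$. Assume that $F$ can be oriented so that every edge points to a vertex of $X$ and every vertex has at most $\kappa\ge1$ outgoing edges. Put $r=\lceil128\kappa^2\log(\Delta)\rceil$. For every $\varphi:F\to[-R,R]$, there is a $(2r,R)$-factorable matrix that equals $\varphi$ on $F$, and that vanishes on the other edges of $G$ and outside the rows and columns of $G$.
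\end{lemma}

\begin{proof}
Draw $\Delta^2$ independent uniform vectors in $\{\pm r^{-1/2}\}^r$. By Hoeffding's inequality, a given pair has a scalar product larger than $1/(4\kappa)$ in absolute value with probability at most $2e^{-r/(32\kappa^2)}\le2\Delta^{-4}$. So there is a family with no such pair. Each vertex has fewer than $\Delta^2$ vertices at distance two. We can thus greedily assign one vector of the family to each vertex, so that two vertices with a common neighbor receive different vectors. Let $g_v$ be the vector assigned to $v$ if $v\in X$, and $g_v=0$ otherwise.

For $\lambda\in\mathbb R^F$, define
\[
h_v:=\sum_{e=(v\to u)}\lambda_eg_u,\qquad\mathbf C_{i,j}:=\langle h_i,g_j\rangle+\langle g_i,h_j\rangle,
\]
and extend $\mathbf C$ by zero. It vanishes on the edges that do not meet $X$. For $e=(v\to u)\in F$,
\[
\mathbf C_e=\lambda_e+\sum_{e'=(v\to u'),\,u'\ne u}\lambda_{e'}\langle g_{u'},g_u\rangle+\sum_{e'=(u\to v')}\lambda_{e'}\langle g_v,g_{v'}\rangle .
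\]
In the last sum, $v'\ne v$. There are at most $2\kappa$ scalar products, and each involves two distinct vertices with a common neighbor. Hence $|\mathbf C_e-\lambda_e|\le\|\lambda\|_\infty/2$. The linear map $\lambda\mapsto(\mathbf C_e)_{e\in F}$ is therefore invertible, and the preimage of $\varphi$ satisfies $\|\lambda\|_\infty\le2R$. Expanding the two scalar products in coordinates writes $\mathbf C$ as a sum of $2r$ rank-one matrices, with entries bounded by $2\kappa R/r\le R$.
\end{proof}

\subsection{Proof of Proposition \ref{prop_upper}}
Let $h=\lceil(n/(k(d+\tau)))^{1/2}\rceil$. Let $\mathcal N$ be the set of the matrices $\mathbf U\mathbf V\La$ such that the entries of $\sqrt k\mathbf U$ and $\sqrt k\mathbf V$ are multiples of $1/h$ in $[-1,1]$. Then $|\mathcal N|\le(2h+1)^{k(d+\tau)}$, and some $\mathbf A^*\in\mathcal N$ is entrywise within $1/h$ of $\Th^0$. Let $\widehat\Th$ minimize $r_n(\mathbf A)=n^{-1}\sum_i(Y_i-\mathbf A_{\chi_i})^2$ over $\mathcal N$. For $\mathbf A\in\mathcal N$, integrating the Gaussian noise and using $e^{-u}\le1-3u/4$ on $[0,1/2]$ gives
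\[
\mathbb E\,e^{-\frac n4(r_n(\mathbf A)-r_n(\Th^0))}=\Big(\mathbb E\,e^{-(\mathbf A-\Th^0)_{\chi_1}^2/8}\Big)^n\le e^{-\frac n{11}\|\mathbf A-\Th^0\|_{\mathcal F,\Pi}^2}.
\]
Summing over $\mathcal N$ and applying Jensen's inequality,
\[
\frac n{11}\mathbb E\|\widehat\Th-\Th^0\|_{\mathcal F,\Pi}^2\le\log|\mathcal N|+\frac n4\mathbb E[r_n(\widehat\Th)-r_n(\Th^0)].
\]
The last expectation is at most $\mathbb E[r_n(\mathbf A^*)-r_n(\Th^0)]\le h^{-2}$, which ends the proof.\qed

\subsection{Proof of Theorem \ref{thm_completion}}
Let $p$ be a large prime, to be chosen from $k$ in Step 7, and put $s=p^2$. A \emph{type} is a pair $(A,A')$ with $A\subset[2s-1]$, $|A|=s$, $A'\subset[2p-1]$ and $|A'|=p$. Let $\nu$ be the number of types. We fix
\[
\epsilon=\frac1{10s^2},\qquad\rho=\frac1{21p^2\nu^2},\qquad\eta=\frac{\rho}{6p^3},
\]
which do not depend on $m$, and we put
\[
Q=3\lfloor m^{2-2s\epsilon}\rfloor,\qquad d=\nu Q.
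\]
From an instance of $\mathrm{LIN}(4,p,\lceil m^{2-\epsilon}\rceil,\eta)$, Steps 1 to 3 build in polynomial time a set $E\subset[d]^2$ with signs $b$, or declare a failure. Steps 4 to 6 show that $b$ has a low-rank completion in the planted case.

\medskip\noindent\textbf{Step 1. Stars.}
Split the unknowns into four groups of size $m$. An equation is \emph{usable} if it reads
\[
x_{u_1}+x_{u_2}+x_{u_3}+x_{u_4}=b,\qquad b\in\{-1,1\},
\]
with $u_a$ in the $a$-th group. Its \emph{center} is $(u_3,u_4)$. A center is \emph{rich} if it has at least $s$ usable equations. The first $s$ of them form a \emph{star}, and they are called its \emph{leaves}. We keep the stars of the first $\nu pQ$ rich centers in the lexicographic order, and we fail if there are not enough of them.

In the null case, an equation is usable with a probability $\pi$ bounded away from $0$, and its center is then uniform. A given center is therefore rich with probability at least $c_pm^{-s\epsilon}$, for some $c_p>0$. Changing one equation changes the number of rich centers by at most $1$. By the bounded differences inequality, this number is w.h.p. at least $c_pm^{2-s\epsilon}/2$, which exceeds $\nu pQ$ for large $m$.

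To each type $(B,B')$ and each $\ell'\in B'$, allocate $Q$ stars, in the order of their centers. Label the leaves of each of these stars by the elements $\ell$ of $B$, in order of appearance. The leaf labelled $\ell$ receives the \emph{address} $(A,A',\ell,\ell')$, where
\[
A=([2s-1]\setminus B)\cup\{\ell\},\qquad A'=([2p-1]\setminus B')\cup\{\ell'\}.
\]
Then $(A,A')$ is a type, and
\begin{equation}\label{unique}
A\cap B=\{\ell\},\qquad A'\cap B'=\{\ell'\}.
\end{equation}
The map $(B,B',\ell,\ell')\mapsto(A,A',\ell,\ell')$ is an involution. So each address, with $\ell\in A$ and $\ell'\in A'$, is carried by exactly $Q$ leaves. There are $p^3d$ leaves in total.

\medskip\noindent\textbf{Step 2. Rows.}
A \emph{fan} of class $(A,A',\ell')$ is a family of $s$ leaves, with addresses $(A,A',\ell,\ell')$ for $\ell\in A$, that have the same index $u_2$. Its \emph{profile} is the family of their indices $u_1$, indexed by $\ell\in A$. A \emph{row} of type $(A,A')$ consists of $p$ fans with the same profile, one of class $(A,A',\ell')$ for each $\ell'\in A'$. We now form $Q/3$ rows of each type, using no leaf twice.

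Let $W=\lceil m^{3s\epsilon}\rceil$, and choose $\lfloor m/W\rfloor$ disjoint blocks of size $W$ in the first group of unknowns. Put $\mu=QW/m^2$, which is of order $m^{s\epsilon}$, and $f=\lfloor\mu/2\rfloor$. For each class $(A,A',\ell')$, each block $J$ and each index $u_2$, consider the $s$ lists, indexed by $\ell\in A$, of the leaves with address $(A,A',\ell,\ell')$, first index in $J$ and second index $u_2$. Each list is in order of appearance. Form $f$ fans by taking the first elements of the $s$ lists, then the second elements, and so on. Finally, group the fans of equal profile into rows. We fail if a list has fewer than $f$ elements, or if some type gets fewer than $Q/3$ rows. Otherwise we keep $Q/3$ rows of each type.

In the null case, this step succeeds w.h.p. Indeed, given the usable equations and their centers, the pairs $(u_1,u_2)$ of the leaves are independent and uniform. The length of each list is binomial with mean $\mu$. By Chernoff's bound and a union bound, all the lengths are w.h.p. at least $f$. Now condition also on the block and on the index $u_2$ of every leaf. For a given class and a given block $J$, the profiles of the $mf$ fans are independent and uniform in $J^A$. Since $W^s=m^{0.3+o(1)}$, w.h.p. every profile occurs at least $0.9mf/W^s$ times, for all the classes and all the blocks. The number of rows of each type is then at least
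\[
\lfloor m/W\rfloor\,W^s\,\lfloor0.9mf/W^s\rfloor=(0.45+o(1))Q>Q/3.
\]
We have obtained $d/3$ rows. We add $2d/3$ empty rows, on which all the matrices below vanish.

\medskip\noindent\textbf{Step 3. Columns.}
Create $Q$ columns of each type, that is, $d$ columns in total. For each type $(B,B')$ and each $\ell'\in B'$, distribute the $Q$ corresponding stars among the $Q$ columns of this type by a uniformly random bijection. These bijections are independent of each other and of everything before. A column of type $(B,B')$ thus contains one star for each $\ell'\in B'$.

A leaf that belongs to row $i$, and whose star belongs to column $j$, defines the entry $e=(i,j)$. Its right-hand side defines the sign $b_e$. Denote the types of $i$ and $j$ by $(A_i,A'_i)$ and $(B_j,B'_j)$. By \eqref{unique}, they determine $(\ell,\ell')$, and row $i$ has only one leaf with these labels. So distinct leaves define distinct entries, and the set $E$ of these entries has cardinality
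\begin{equation}\label{size}
|E|=p^3d/3.
\end{equation}
The construction uses only the left-hand sides and the knowledge of which equations are usable. Hence, \emph{in the null case, $b$ is uniform on $\{-1,1\}^E$ given $E$}.

For $\ell\in[2s-1]$, let $G_\ell$ be the bipartite graph between the rows with $\ell\in A_i$ and the columns with $\ell\in B_j$, whose edges are the entries of $E$ joining them. By \eqref{unique}, these are exactly the entries labelled $\ell$. So the edge sets of the $G_\ell$'s partition $E$, and all their degrees are at most $p$.

\medskip\noindent\textbf{Step 4. Two likely events in the planted case.}
We claim that w.h.p. the construction fails or both of the following properties hold.
\begin{enumerate}
\item[(a)] At most $\rho d/2$ leaves are corrupted.
\item[(b)] In each $G_\ell$, every set of $v$ vertices, with $1\le v\le\rho d$, spans fewer than $2v$ edges.
\end{enumerate}

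W.h.p. each element of $\Fp$ is taken at least $m/(2p)$ times by the first group of unknowns. Fix such a secret. Consider an equation whose left-hand side has the usable form and a given center. It is usable with probability at least $(1-\eta)/p+2\eta/p\ge1/p$, and it is both usable and corrupted with probability $2\eta/p$. So, given the set of the usable equations and their centers, they are corrupted independently, each with probability at most $2\eta$. This information determines the leaves. By Chernoff's bound, w.h.p. at most $3\eta p^3d=\rho d/2$ of them are corrupted, which is (a).

For (b), condition on the outcome of Steps 1 and 2, and fix $\ell$ and a set of $v\le\rho d\le Q$ vertices. Its rows contain at most $pv$ leaves labelled $\ell$, and these leaves belong to distinct stars. The random bijections send $2v$ given stars to columns of the set with probability at most $(v/Q)^{2v}$. Hence (b) fails for $G_\ell$ with probability at most
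\[
\sum_{1\le v\le\rho d}\binom{2d}{v}\binom{pv}{2v}\Big(\frac vQ\Big)^{2v}\le\sum_{1\le v\le\rho d}\Big(\frac{e^3p^2\nu^2v}{2d}\Big)^v.
\]
The $v$-th term is at most $2^{-v}$, and it tends to $0$ for fixed $v$. So the sum tends to $0$, and a union bound over $\ell$ proves the claim.

\medskip\noindent\textbf{Step 5. An almost exact completion.}
In Steps 5 and 6, we are in the planted case, the construction has succeeded, and (a) and (b) hold. The matrices that we define depend on the secret, and the test never computes them.

For a row $i$ and $\ell\in A_i$, let $a_i(\ell)=x_{u_1}$, where $u_1$ is the element of index $\ell$ of its profile. For $\ell'\in A'_i$, let $a'_i(\ell')=x_{u_2}$, where $u_2$ is the common index of its fan $\ell'$. For a column $j$ and $\ell'\in B'_j$, let $z_j(\ell')=x_{u_3}+x_{u_4}$, where $(u_3,u_4)$ is the center of its star $\ell'$. Every uncorrupted entry $(i,j)\in E$ with labels $(\ell,\ell')$ satisfies
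\begin{equation}\label{edge}
a_i(\ell)+a'_i(\ell')+z_j(\ell')=b_{i,j}\quad\text{in }\Fp.
\end{equation}
These equalities are preserved if, in each row $i$, we add a constant $c_i\in\Fp$ to all the $a_i(\ell)$'s and subtract it from all the $a'_i(\ell')$'s. After these shifts, a row $i$ of $G_\ell$ is called \emph{$\ell$-extreme} if $a_i(\ell)\in\{0,-1\}$.

Put $\kappa=\lceil\log p\rceil$ and draw the $c_i$'s independently and uniformly. For a column $j$ of $G_\ell$, the event that it has at least $\kappa$ neighbors that are $\ell$-extreme has probability at most $\binom p\kappa(2/p)^\kappa\le2^\kappa/\kappa!$. This event depends on at most $p$ shifts, and each shift enters at most $p^3$ such events. For large $p$, we have $e\,p^4\,2^\kappa/\kappa!\le1$. By the symmetric Lov\'asz local lemma \cite[Corollary 5.1.2]{AS08}, there are shifts for which none of these events occurs. We fix such shifts and define
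\[
\mathbf S^0_{i,j}:=\sum_{\ell\in A_i\cap B_j}\overline{a_i(\ell)}-\sum_{\ell'\in A'_i\cap B'_j}\overline{(-a'_i(\ell')-z_j(\ell'))}.
\]
The first sum gives one rank-one matrix for each $\ell\in[2s-1]$. The second sum gives one for each $\ell'\in[2p-1]$ and each possible value of $a'_i(\ell')$. Thus $\mathbf S^0$ is $(4p^2,p)$-factorable.

On $E$, each sum has a single term. By \eqref{lift} and \eqref{edge}, $\mathbf S^0_e=b_e$ for every edge $e$ of $G_\ell$ that is not corrupted and whose row is not $\ell$-extreme. On the other edges, $|\mathbf S^0_e-b_e|\le p$.

\medskip\noindent\textbf{Step 6. Exact completion.}
We apply Lemma~\ref{lem_correction} twice in each $G_\ell$, with $\Delta=R=p$ and with the above $\kappa\ge3$. Each time, $\varphi$ is the current difference between $b$ and the matrix. A correction sets this difference to $0$ on the edges that meet $X$, and it leaves all the other entries of $E$ unchanged. In particular, the difference remains bounded by $p$.

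First, let $X$ be the set of the $\ell$-extreme rows, and orient the edges from the columns to the rows. The choice of the shifts ensures that the lemma applies.

Second, let $X_0$ be the set of the rows of $G_\ell$ that contain a corrupted leaf, and assume that it is not empty. By (a), $|X_0|\le\rho d/2$. Starting from $X_0$, add one at a time any vertex that has at least four neighbors in the current set. After $|X_0|$ additions, we would have a set of $2|X_0|\le\rho d$ vertices spanning at least $4|X_0|$ edges, which contradicts (b). So the process stops at a set $X$ with $|X|\le\rho d$. Every vertex outside $X$ has at most three neighbors in $X$, and we orient these edges toward $X$. By (b), every nonempty subset of $X$ contains a vertex with at most three neighbors in this subset. Remove such vertices from $X$ one after the other, and orient the remaining edges of each removed vertex away from it. All the out-degrees are at most $3$, so the lemma applies again.

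After these corrections, we have a matrix $\mathbf S$ that is equal to $b$ on all of $E$. With $r=\lceil128\kappa^2\log p\rceil$, it is a sum of at most $4p^2+4r(2s-1)\le\mathfrak C_1p^2\log(p)^3$ rank-one matrices with entries bounded by $p$, where $\mathfrak C_1\ge1$ is an absolute constant.

\medskip\noindent\textbf{Step 7. Conclusion.}
Let $p$ be the largest prime such that $\mathfrak C_1p^2\log(p)^3\le k$. For $k\ge k_0$, it is as large as required above, and Bertrand's postulate gives $p\ge\mathfrak c\,k^{1/2}\log(k)^{-3/2}$. Let $\Pi$ be uniform on $E$, so that $w=1$. By \eqref{size}, $p^2\le k$ and $D\ge k^{9/2}$,
\[
\delta^2=\frac{|E|}{8n}=\frac{p^3}{24D}\le\frac1{k^2p^2}.
\]
By \eqref{scaling}, $\delta\mathbf S\in\mathcal M_{d,k,d}$.

Assume that a polynomial-time estimator satisfies $\sup_\Pi\Risk(\widehat\Th,\Pi)\le p^3d/(1200n)$ for all large $d$. This bound is $|E|/(400n)$. Consider the polynomial-time algorithm that runs Steps 1 to 3, accepts in case of failure, and otherwise runs the test of Proposition~\ref{prop_test}. In the null case, it accepts with probability $o(1)$. In the planted case, it accepts with probability at least $4/5-o(1)$. This contradicts Assumption~\ref{ass_four}. Therefore, for infinitely many $d$,
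\[
\sup_\Pi\Risk(\widehat\Th,\Pi)>\frac{p^3d}{1200n}\ge\mathfrak c\,\frac{k^{3/2}}{\log(k)^{9/2}}\cdot\frac{d+T}n.\qed
\]

\subsection{Proof of Theorem \ref{thm_aggregates}}
By Lemma~\ref{lem_copies}, it suffices to prove the bound for $\La=\La_m$ and $n=2m^3k^4$, with a distribution $\Pi$ bounded by $2/(dm^2)$. We start from an instance of $\mathrm{LIN}(3,p,\lceil m^{5/4}\rceil,p^{-4})$.

\medskip\noindent\textbf{Step 1. The observable entries.}
Split the unknowns into three groups $(x_i)$, $(x'_q)$ and $(x''_{q'})$, each indexed by $[m]$. An equation is now usable if it reads
\[
x_i+x'_q+x''_{q'}=b,\qquad b\in\{-1,1\}.
\]
In the null case, this has probability $\pi\ge4/(9p^4)$. We only look at the first $N_0=\lceil2mp^2/\pi\rceil$ equations. This is possible because $N_0\le5mp^6\le m^{5/4}$ for large $m$. Among the usable ones, discard those whose pair $(i,q')$ has already appeared in a usable equation. Keep the first $mp^2$ remaining equations, and fail if there are not enough of them. Each kept equation defines the entry $e$ in row $i$ and column $(q,q')$, with the sign $b_e=b$. Let $E$ be the set of these $mp^2$ distinct entries.

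In the null case, the number of usable equations is binomial with mean at least $2mp^2$, and the expected number of discarded ones is $O(p^4)=o(mp^2)$. So the construction succeeds w.h.p., and $b$ is uniform given $E$.

Let $\Pi$ give the mass $1/(dm^2)$ to each entry of $E$, and spread the remaining mass uniformly on the last $m$ rows. Then $\Pi\le2/(dm^2)$ and $w=|E|/(dm^2)$, so that $\delta^2=1/(8k^4)$.

\medskip\noindent\textbf{Step 2. Exceptional dates.}
Consider the planted case. Call $q'\in[m]$ \emph{exceptional} if $x''_{q'}\in\{0,-1\}$, or if $q'$ appears in a usable corrupted equation. We claim that, w.h.p., each row $i$ appears in at most $\kappa:=61p$ usable equations whose index $q'$ is exceptional.

W.h.p., each element of $\Fp$ is taken at most $2m/p$ times by $x'$, and at most $2m/p$ times by $x''$. Fix such a secret. A corrupted equation is usable with given indices $(i,q')$ with probability $\pi/m^2$. For an uncorrupted equation, this probability is at most $2\pi/m^2$. Note that $N_0\pi\le3mp^2$.

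The number of usable corrupted equations is binomial with mean at most $3m/p^2$, and its restriction to one row has mean at most $3/p^2$. Since $p$ is of order $m^\theta$, Chernoff's bound shows that w.h.p. there are at most $m/p$ of them in total, and at most $p$ in each row. There are then at most $5m/p$ exceptional indices. Now condition on the corrupted equations, which fixes these indices. The number of usable uncorrupted equations in row $i$ with an exceptional index is binomial, with mean at most
\[
N_0\cdot\frac{2\pi}{m^2}\cdot\frac{5m}p\le30p.
\]
W.h.p. it is at most $60p$ for all the rows, which proves the claim.

\medskip\noindent\textbf{Step 3. Exact completion.}
Assume that the construction succeeds and that the claim holds. For a kept equation $(i,q,q',b)$, put
\[
\varphi(i,q'):=b-\overline{x''_{q'}}+\overline{(-x_i-x'_q)}\in[-p,p].
\]
This is well defined because the pairs $(i,q')$ are distinct. By \eqref{lift}, $\varphi(i,q')=0$ unless $q'$ is exceptional.

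We use the following fact \cite[Theorem 4.6.1]{V18}. There is an absolute integer $\mathfrak C_2\ge4$ such that, for $r=\mathfrak C_2\kappa$, a matrix with $r$ rows, at most $\kappa$ columns and independent uniform entries in $\{\pm r^{-1/2}\}$ has its smallest singular value at least $1/2$, with probability at least $1-2e^{-\kappa}$. Draw a uniform vector $g_{q'}\in\{\pm r^{-1/2}\}^r$ for each exceptional $q'$, and put $g_{q'}=0$ for the other indices. For large $m$, we have $2me^{-\kappa}<1$. So we can fix these vectors in such a way that the singular value bound holds, for every row, for the exceptional indices of its kept equations. For each $i\in[m]$, there is then $h_i\in\mathbb R^r$ with $\|h_i\|_2\le2p\sqrt\kappa$ such that $\langle h_i,g_{q'}\rangle=\varphi(i,q')$ for all the kept equations of row $i$.

Define a $2m\times2m$ matrix $\mathbf S$, whose last $m$ rows are zero, by
\[
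\mathbf S_{i,q}:=\overline{(-x_i-x'_q)},\qquad\mathbf S_{i,m+q'}:=\overline{x''_{q'}}+\langle h_i,g_{q'}\rangle,\qquad i,q,q'\in[m].
\]
Then $2\mathbf S\La_m$ equals $b$ on $E$, and it vanishes on the last $m$ rows. The first block of $\mathbf S$ gives one rank-one matrix for each value of $x_i$. The second block gives $1+r$ of them, and the last $r$ have entries bounded by $2p\sqrt{\kappa/r}\le p$. Hence $\mathbf S$ is $(k,p)$-factorable for $k=\mathfrak C_0p$ with $\mathfrak C_0=2+61\mathfrak C_2$. Since $2\delta\le k^{-2}\le1/(kp)$, \eqref{scaling} shows that $2\delta\mathbf S\in\mathcal M_{d,k,\tau}$.

\medskip\noindent\textbf{Step 4. Conclusion.}
Assume that, for infinitely many $m$, a polynomial-time estimator has a risk at most $mp^2/(400n)=|E|/(400n)$ for all the distributions bounded by $2/(dm^2)$. Consider the algorithm that runs Step 1, accepts in case of failure, and otherwise runs the test of Proposition~\ref{prop_test}. Along these values of $m$, it accepts with probability $o(1)$ in the null case, and with probability at least $4/5-o(1)$ in the planted case. This contradicts Assumption~\ref{ass_three}. So, for every large enough $m$, one of these distributions satisfies
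\[
\Risk(\widehat\Th,\Pi)>\frac{mp^2}{400n}=\frac1{1600\,\mathfrak C_0^2}\cdot\frac{k^2(d+\tau)}n.\qed
\]

\end{document}
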